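\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\dd}{\mathrm d}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sk}{\mathcal S^k}
\newcommand{\Wl}{W_{\rm loc}}
\newcommand{\ii}{\mathrm i}

\title{The Replicator Coalescent along an Invariant Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The replicator coalescent of Kyprianou, Pe\~naloza and Rogers is a multi-type death chain whose type proportions follow a replicator equation while the number of blocks is large. Take arbitrary positive merger rates and any ergodic invariant measure $\mu$ on the open simplex for which $1/2$ is not a Lyapunov exponent. We determine all the ways of coming down from infinity along $\mu$. Coming down is possible if and only if $\mu$ is absolutely continuous along the unstable manifolds belonging to the exponents above $1/2$. The germ $\sigma$-field at time zero is then the $\sigma$-field of unions of these manifolds. When all positive exponents exceed $1/2$, existence is equivalent to Pesin's entropy formula and, given existence, uniqueness is equivalent to the K-property. We also construct rates for which the criterion holds with an exponent above $1/2$. The resulting coalescent has an entrance law that obeys a zero--one law at time zero, but no law of large numbers for its type proportions.

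\medskip
\noindent{\bf Key words:} coalescent, entrance law, coming down from infinity, Lyapunov exponent, SRB measure.

\medskip
\noindent{\bf MSC 2020:} 60J90, 60J50, 37D25, 37C40.
\end{abstract}

\section{Introduction}

In this article we study how a multi-type coalescent comes down from infinity when its fluid limit need not settle to an equilibrium. The model is the {\it replicator coalescent} of \cite{KPR}. There are $k\ge2$ types of block and a matrix of rates $C_{i,j}>0$.
\begin{itemize}
\item Two given blocks of type $i$ merge at rate $C_{i,i}$.
\item A given block of type $i$ absorbs a given block of type $j\ne i$ at rate $C_{i,j}$.
\end{itemize}
Let $\Sk$ be the simplex of probability vectors and $\Sk_+$ its relative interior. Write $r_m\in\Sk$ for the type proportions when $m$ blocks remain. Put $B_{i,j}=C_{j,i}$ for $i\ne j$ and $B_{i,i}=C_{i,i}/2$. Given $r_m=x$, the next block to be lost has type $i$ with probability
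\begin{equation}\label{p}
p_i(x)+O(1/m),\qquad\text{where}\quad p_i(x)=\frac{x_i[\bm Bx]_i}{x^T\bm Bx}.
\end{equation}
Hence $r_m$ is close to $\phi_{\log(N/m)}(r_N)$ when $m$ is large and $N/m$ is bounded, where $\phi$ is the flow of
\begin{equation}\label{flow}
\dot x_i=x_i-p_i(x)=\frac{x_i\,(x^T\bm Bx-[\bm Bx]_i)}{x^T\bm Bx}.
\end{equation}
This is the replicator equation with payoff matrix $-\bm B$, with time measured by the logarithm of the number of blocks. Adding a constant to all payoffs does not change the orbits. Thus every replicator equation arises, including the periodic and chaotic ones.

Let $\PP_{N,x}$ be the law of $(r_N,\dots,r_1)$ when $r_N$ is the possible vector of proportions nearest to $x$, with a fixed rule for ties. An {\it entrance law} is a law $\PP$ for $(r_m,m\ge1)$ such that, for every $N$, the conditional law of $(r_N,\dots,r_1)$ given $(r_m,m\ge N)$ is $\PP_{N,r_N}$. The holding times are conditionally independent exponential variables with means $O(m^{-2})$. An entrance law is therefore the same thing as a continuous-time coalescent started from infinitely many blocks. Its {\it germ $\sigma$-field} is $\mathcal G=\bigcap_N\sigma(r_m,m\ge N)$, and it is {\it extremal} if $\mathcal G$ is trivial.

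Kyprianou, Pe\~naloza and Rogers assume that the replicator equation converges to a fixed point. They prove the fluid limit on bounded intervals of dilated time, conjecture that entrance laws exist, and ask for the law of the type of the last block. For general rates, invariant measures take the place of the fixed point.

\begin{definition}
Let $\mu$ be a $\phi$-invariant probability measure on $\Sk_+$. An entrance law \emph{comes down along $\mu$} if, on an extension of the probability space, there is a random point $X$, with law absolutely continuous with respect to $\mu$, such that almost surely
\begin{equation}\label{along}
|r_m-\phi_{-\log m}(X)|\le m^{-1/2+o(1)},\qquad m\to\infty.
\end{equation}
\end{definition}

The error allowed in \eqref{along} is the size of the ordinary fluctuations. No independence or adaptedness is required of $X$. We address two questions.
\begin{itemize}
\item[(1)] Along which measures can the coalescent come down from infinity?
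\item[(2)] In how many ways can it do so, and what is already decided at time zero?
\end{itemize}

\section{Main results}

Let $\mu$ be an ergodic invariant probability measure for $\phi$ on $\Sk_+$. Let $u$ be the number of its Lyapunov exponents above $1/2$, counted with multiplicity. The {\it fast leaves}
\[
W(x)=\Big\{y\in\Sk_+:\ \limsup_{t\to\infty}t^{-1}\log|\phi_{-t}(y)-\phi_{-t}(x)|<-\tfrac12\Big\}
\]
partition $\Sk_+$, and $\mu$-almost every leaf is an immersed manifold of dimension $u$. Write $\mathcal I$ for the $\sigma$-field of Borel sets that are unions of fast leaves.

We call $\mu$ {\it smooth along $W$} if it gives no mass to Borel sets that have zero $u$-dimensional volume in $\mu$-almost every leaf. Equivalently, its conditional measures on the leaves are absolutely continuous. This always holds when $u=0$. Below, convergence of laws means convergence of the law of $(r_1,\dots,r_n)$ for every $n$.

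\begin{theorem}\label{main}
Suppose that $1/2$ is not a Lyapunov exponent of $\mu$. Then some entrance law comes down along $\mu$ if and only if $\mu$ is smooth along $W$. In that case the following hold.
\begin{itemize}
\item[(i)] The limit $\PP^x=\lim_{N\to\infty}\PP_{N,\phi_{-\log N}(x)}$ exists in $\mu$-probability. It has an $\mathcal I$-measurable version and is an extremal entrance law for almost every $x$.
\item[(ii)] The map $g\mapsto\int\PP^xg(x)\mu(\dd x)$ is a bijection from the probability densities in $L^1(\mathcal I,\mu)$ onto the entrance laws that come down along $\mu$.
\item[(iii)] Under $\PP^\mu=\int\PP^x\mu(\dd x)$ one can take $X$ to have law $\mu$, and $\mathcal G=X^{-1}\mathcal I$ up to null sets.
\item[(iv)] If $u\ge1$ then, for almost every $x$, there is no deterministic sequence $(a_m)$ such that $r_m-a_m\to0$ in $\PP^x$-probability.
\end{itemize}
\end{theorem}

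No uniform hyperbolicity or mixing is assumed, and zero exponents are allowed. To see where $1/2$ comes from, consider a fluctuation created when there are $N$ blocks, in a direction with exponent $\lambda$. When $m$ blocks remain, its size is about $N^{-1/2}(N/m)^\lambda$. As $N\to\infty$ this vanishes if $\lambda<1/2$ and diverges if $\lambda>1/2$. The theorem says that the coalescent remembers its fast leaf and nothing else.

\begin{cor}\label{cor}
Suppose that $1/2$ is not an exponent and that $\mu$ is smooth along $W$. The following are equivalent:
\begin{itemize}
\item[(a)] exactly one entrance law comes down along $\mu$;
\item[(b)] $\mathcal I$ is $\mu$-trivial;
\item[(c)] $x\mapsto\PP_{N,x}$ converges in $\mu$-probability as $N\to\infty$.
\end{itemize}
The limit in (c) is then $\PP^\mu$. In particular, the type of the last block has a limit law that does not depend on $x$.

If $\mu$ is any ergodic measure with no exponent in $(0,1/2]$, then the coalescent can come down along $\mu$ if and only if the entropy $h_\mu(\phi_1)$ equals the sum of the positive exponents. In this case $\mathcal I$ is the Pinsker $\sigma$-field, so that (b) is the K-property.
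\end{cor}

Part (iv) of Theorem \ref{main} contrasts with the $\Lambda$-coalescents, which come down from infinity along a deterministic curve whenever they come down at all \cite{BBL}. It is not obvious that its hypothesis can be met. Lotka--Volterra and replicator systems can be chaotic \cite{KV}, but shifting the payoffs to make the rates positive slows \eqref{flow} down, and we need an exponent above $1/2$.

\begin{theorem}\label{example}
There are a finite $k$ and rates $C_{i,j}>0$ for which $\phi$ has an ergodic measure on $\Sk_+$ that is smooth along $W$, with one exponent above $1/2$ and all others below $1/2$. This replicator coalescent therefore has an extremal entrance law under which the type proportions have no deterministic approximation, even in probability.
\end{theorem}

Let us place these results. Bansaye \cite{Ban} describes coming down from infinity for two competing types, by means of non-expansive flows. Amplified fluctuations at an unstable fixed point govern the O.K.~Corral model \cite{KiV}. Ben-Naim and Krapivsky \cite{BK} found the corresponding transition at the symmetric fixed point of several depletion models, by a formal system-size expansion. The selection of SRB measures by small noise on hyperbolic attractors goes back to Sinai and Kifer \cite{Kif}.

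The closest work is that of Drivas, Mailybaev and Raibekas \cite{DMR}. They show that a homogeneous ODE leaves a singularity with a random direction governed by a physical measure. Their randomness is confined to a vanishing ball, and they assume convergence to equilibrium. Here the noise is intrinsic and acts at every scale. This is what produces the threshold $1/2$ and the necessary condition.

The paper is organised as follows. Section \ref{gauss} compares the coalescent with a Gaussian perturbation of the flow. Section \ref{leaves} collects what we need from smooth ergodic theory. The two theorems are proved in Sections \ref{proof1} and \ref{proof2}, and Section \ref{remarks} describes what remains open.

\section{Gaussian comparison}\label{gauss}

We write $C,c$ for positive constants that may change from line to line. Let $V=\{v\in\mathbb R^k:\sum v_i=0\}$ and $\underline x=\min_ix_i$, and let $\BB(x,\rho)$ denote an open Euclidean ball. For two laws on paths, $\|\cdot\|_n$ is the total variation distance between the laws of $(r_m,m\le n)$.

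By cutting off \eqref{flow} outside a neighbourhood of $\Sk$, we may regard $\phi$ as a smooth flow on a large flat torus. Fix $L$ such that the first two derivatives of $\phi_t$ are bounded by $Le^{L|t|}$, and such that $\underline{\phi_t(x)}\ge e^{-L|t|}\underline x$ on $\Sk$.

Let $e_m$ be the unit vector of the type lost in the step from $m$ blocks, and let $\bar e_m$ be its conditional mean. Then $r_{m-1}=r_m+(r_m-e_m)/(m-1)$. Fix $M\le N$ and put $t_m=\log(m/M)$. Summing the increments of $\phi_{t_m}(r_m)$, and using Taylor's formula and \eqref{p}, we get
\begin{equation}\label{tele}
r_M-\phi_{t_N}(r_N)=\sum_{m=M+1}^ND\phi_{t_m}(r_m)\frac{\bar e_m-e_m}{m}+O\Big(\frac{(N/M)^L}{M}\Big).
\end{equation}
The sum is a martingale, so Azuma's inequality gives, for $x\in\Sk$,
\begin{equation}\label{azuma}
\PP_{N,x}\Big(|r_M-\phi_{\log(N/M)}(x)|>\lambda(N/M)^LM^{-1/2}\Big)\le Ce^{-c\lambda^2}.
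\end{equation}

\begin{lemma}\label{merge}
If $\underline x\ge m^{-0.01}$ and $|x-x'|\le m^{-0.7}$, then $\|\PP_{m,x}-\PP_{m,x'}\|_{m/2}\le Cm^{-0.02}$.
\end{lemma}

\begin{proof}
Let $n=\lceil m^{0.65}\rceil$. During the first $n$ steps of either chain, the conditional law of the lost type is within $Cm^{-0.35}$ of $p(x)$. These steps therefore have relative entropy at most $Cnm^{-0.7}/\underline x\le Cm^{-0.04}$ with respect to independent draws from $p(x)$. By Pinsker's inequality, both vectors of losses are within $Cm^{-0.02}$, in total variation, of the same multinomial law.

Moving one unit between two coordinates changes that law by at most $C(n\underline x)^{-1/2}$. Indeed, given the sum of the two coordinates, this is a unit shift of a binomial law. The initial states differ by $O(m^{0.3})$ such moves. Hence the chains can be made to meet after $n$ steps, except with probability $Cm^{-0.02}$.
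\end{proof}

\begin{lemma}\label{G}
There is a $\theta_0>0$ with the following property. Suppose that $N^{1-\theta_0}\le M\le N/2$ and $\underline x\ge N^{-\theta_0}$, and put $t=\log(N/M)$. There is a centred Gaussian vector $G$ in $V$, whose covariance $\Sigma$ depends only on $(x,N,M)$ and satisfies
\begin{equation}\label{cov}
\frac{c\,\underline{\phi_t(x)}}{M}I\le\Sigma\le\frac{C(N/M)^{2L}}{M}I,\qquad
\Sigma\ge\frac{c\,\underline x}{N}D\phi_t(x)D\phi_t(x)^T,
\end{equation}
such that the following hold for $y,y'\in\BB(x,N^{-1/2+\theta_0})$.
\begin{itemize}
\item[(a)] Under $\PP_{N,y}$ one can couple $r_M$ with $G$ so that $|r_M-\phi_t(y)-G|\le M^{-0.72}$, except with probability $Ce^{-N^c}$.
\item[(b)] $\|\PP_{N,y}-\mathbb E\,\PP_{M,\phi_t(y)+G}\|_{M/2}\le CN^{-c}$.
\item[(c)] $\|\PP_{N,y}-\PP_{N,y'}\|_{M/2}\le C\big(M/\underline{\phi_t(x)}\big)^{1/2}|\phi_t(y)-\phi_t(y')|+CN^{-c}$.
\end{itemize}
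\end{lemma}

\begin{proof}
Let $x_m=\phi_{\log(N/m)}(x)$. By \eqref{azuma}, we have $|r_m-x_m|\le N^{-1/2+C\theta_0}$ for all $M\le m\le N$, except with probability $Ce^{-N^c}$. Use the same uniform random variable to draw $e_m$ and a unit vector $e'_m$ with law $p(x_m)$. They differ with conditional probability $O(|r_m-x_m|+1/m)$, and the $e'_m$ are independent. Put
\[
S=\sum_{m=M+1}^ND\phi_{t_m}(x_m)\frac{p(x_m)-e'_m}{m}.
\]
Stop the difference between $S$ and the sum in \eqref{tele} when the bound on $r_m-x_m$ fails. The result is a martingale with increments at most $N^{-1+C\theta_0}$ and predictable variation at most $N^{-3/2+C\theta_0}$. If $\theta_0$ is small, Freedman's inequality bounds it by $N^{-0.74}$, except with probability $Ce^{-N^c}$.

We now use Zaitsev's theorem \cite[Theorem 1.1]{Zai}, in the coupling form given by Strassen's theorem. A sum of independent centred vectors, each bounded by $b$, can be coupled to within $\lambda$ of a Gaussian vector with the same covariance, except with probability $Ce^{-c\lambda/b}$. The constants depend only on the dimension. Applying this to $S$ with $\lambda=N^{-0.74}$ proves (a).

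On $V$, the covariance of $e'_m$ lies between $c\,\underline{x_m}I$ and $I$. This gives the upper bound in \eqref{cov}. The two lower bounds follow by keeping the terms with $m\le2M$ and with $m>N/2$, respectively. Part (b) follows from (a) and Lemma \ref{merge}. Part (c) follows from (b), since translating $G$ by $v$ changes its law by at most $|\Sigma^{-1/2}v|$ in total variation.
\end{proof}

\section{The fast leaves}\label{leaves}

Fix $\chi\in(0,1/10)$ such that no exponent lies within $2\chi$ of $1/2$. Choose $\tau\ge1$ such that $f=\phi_\tau$ is ergodic; this excludes only countably many values. Put $m_j=\lfloor e^{\tau j}\rfloor$.

Let $V=E^+_x\oplus E^-_x$ be the Oseledets splitting according to the exponents above and below $1/2$, with projections $\Pi^\pm_x$. Let $J_n$ be the Jacobian of $f^{-n}$ along the fast leaves. A positive function $\ell$ is {\it tempered} if $\log\ell(f^nx)=o(|n|)$ almost everywhere.

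\begin{lemma}\label{pesin}
There are a measurable partition $\xi$ and a tempered function $\ell\ge1$ such that the following hold for all $x$ in an $f$-invariant set $\Gamma$ of full measure and all $n,t\ge0$.
\begin{itemize}
\item[(a)] We have $\underline{\phi_t(x)}\ge e^{-\chi t}/\ell(x)$ and $\|D\phi_t(x)\Pi_x^-\|\le\ell(x)e^{(1/2-\chi)t}$. Moreover,
\[
\|\Pi^-_xDf^n(f^{-n}x)\|\le\ell(x)m_n^{1/2-\chi},\qquad
\|\Pi^+_xDf^{-n}(f^nx)\|\le\ell(x)m_n^{-1/2-\chi}.
\]
\item[(b)] The atom $\xi(x)$ is a relatively compact neighbourhood of $x$ in $W(x)$. It satisfies $f^{-1}\xi(x)\subset\xi(f^{-1}x)$ and ${\rm diam}\,f^{-n}\xi(x)\le\ell(x)m_n^{-1/2-\chi}$.
\item[(c)] The set $\Wl(x):=\xi(x)\cap\BB(x,1/\ell(x))$ is the part inside this ball of a graph $\{x+v+\psi_x(v)\}$. Here $v\in E^+_x$, $\psi_x(v)\perp E_x^+$, $\psi_x(0)=0$ and $\|D\psi_x(v)\|\le\ell(x)|v|$. For $y,y'\in\Wl(x)$,
\[
|f^{-n}y-f^{-n}y'|\le\ell(x)m_n^{-1/2-\chi}|y-y'|,\qquad
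\Big|\log\frac{J_n(y)}{J_n(y')}\Big|\le\ell(x)|y-y'|.
\]
\item[(d)] If $|f^{-n}y-f^{-n}x|<m_n^{-1/2+\chi}/\ell(x)$ for every $n\ge0$, then $y\in\Wl(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
The derivative bounds in (a), and local strong unstable manifolds $\widetilde W(x)$ with the properties in (c) and (d), are the standard output of Pesin theory at a gap in the spectrum. See \cite[\S\S5--6]{Rue}, \cite[Chapter 7]{BP} and \cite[Part II, \S8]{LY}. They hold with a function $\ell_0$ whose logarithm has bounded increments along orbits. We may assume that $f\widetilde W(f^{-1}x)$ and $\widetilde W(x)$ agree in $\BB(x,1/\ell_0(x))$. A partition with the first two properties in (b) is constructed in \cite[\S3]{LS} and \cite[Part II, Lemma 9.1.1]{LY}.

It remains to check that the other constants are tempered. If $g$ is finite and measurable and $g\circ f-g$ is bounded on one side, then $g\circ f^n=o(|n|)$ almost everywhere, by Birkhoff's theorem and recurrence. This applies to $\log\underline x$. It follows that almost every leaf in the torus lies in $\Sk_+$, and that $\sup_{t\in\mathbb R}e^{-\chi|t|}/\underline{\phi_t(x)}$ is finite and tempered.

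Let $\rho_1(x),\rho_2(x)\in(0,1/\ell_0(x)]$ be the largest radii of balls about $x$ within which $\widetilde W(x)\subset\xi(x)$ and $\xi(x)\subset\widetilde W(x)$, respectively. Let $d(x)\ge1$ be the best constant in the diameter bound, which is finite by relative compactness. The inclusion in (b) gives
\[
\rho_1(f^{-1}x)\ge c\rho_1(x),\qquad\rho_2(x)\ge c\rho_2(f^{-1}x),\qquad d(x)\le Cd(f^{-1}x).
\]
All three functions are thus tempered, and we enlarge $\ell_0$ accordingly.
\end{proof}

Let $\mu_x$ be the conditional law of $\mu$ on $\xi(x)$. Let $\nu_x$ be the probability measure on $\xi(x)$ whose density with respect to volume is proportional to $y\mapsto\lim_nJ_n(y)/J_n(x)$. The next lemma is the Jensen inequality argument of \cite[Part I, \S6.1]{LY}.

\begin{lemma}\label{dich}
If $\mu$ is smooth along $W$, then $\mu_x=\nu_x$ almost everywhere. Otherwise there is a $\kappa>0$ such that, for almost every $x$ and all large $n$,
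\begin{equation}\label{sing}
\nu_{f^{-n}x}\big(f^{-n}\xi(x)\big)\le e^{-\kappa n}\mu_{f^{-n}x}\big(f^{-n}\xi(x)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi_n(x)=f^{-n}\xi(f^nx)$ and $R_n(x)=\mu_x(\xi_n(x))/\nu_x(\xi_n(x))$. Conditioning $\nu_x$ on $\xi_n(x)$ and applying $f^n$ gives $\nu_{f^nx}$, and the same is true of $\mu_x$. Hence $R_n=\prod_{i<n}R_1\circ f^i$.

Each leaf contains countably many atoms of $\xi_n$, because they have non-empty interiors. Thus $\int R_1^{-1}\dd\mu\le1$. By Jensen's inequality $\int\log R_1\,\dd\mu\in[0,\infty]$, and this integral vanishes only if $R_1=1$ almost everywhere. In that case $R_n=1$ for all $n$, and $\mu_x=\nu_x$ because the atoms $\xi_n(x)$ shrink to points.

If the integral is positive, Birkhoff's theorem for $f^{-1}$ gives \eqref{sing}. Birkhoff's theorem for $f$ shows that $\{R_n\to\infty\}$ has full measure. This set has zero volume in each leaf, since $\nu_x(R_n\ge a)\le1/a$. So $\mu$ is not smooth along $W$.
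\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

We begin by showing that the precise accuracy required in \eqref{along} is unimportant.

\begin{lemma}\label{improve}
Suppose that $(r_m)$ has an entrance law, that the law of $X$ is absolutely continuous with respect to $\mu$, and that $|r_m-\phi_{-\log m}(X)|=O(m^{-1/2+\chi/2})$ almost surely. Then \eqref{along} holds, and the variables $\sqrt m\,|r_m-\phi_{-\log m}(X)|$ are tight.
\end{lemma}

\begin{proof}
Let $v_j=r_{m_j}-f^{-j}X$. Then $v_j=Df(f^{-j-1}X)v_{j+1}+w_j$, where
\[
|w_j|\le|r_{m_j}-f(r_{m_{j+1}})|+C|v_{j+1}|^2.
\]
Solving this recursion in both directions, with projections taken at $f^{-j}X$, gives
\[
\Pi^-v_j=\sum_{i\ge j}\Pi^-Df^{i-j}(f^{-i}X)w_i,\qquad
\Pi^+v_j=\Pi^+Df^{-j}(X)v_0-\sum_{i<j}\Pi^+Df^{i-j}(f^{-i}X)w_i.
\]
The boundary term in the first formula vanishes by the hypothesis and Lemma \ref{pesin}(a). The same lemma yields
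\[
\sqrt{m_j}\,|v_j|\le C\ell(f^{-j}X)\Big(1+\sum_{i\ge0}m_{|i-j|}^{-\chi}\sqrt{m_i}\,|w_i|\Big).
\]
By \eqref{azuma}, $\sqrt{m_i}|w_i|$ is bounded by a variable with uniformly Gaussian tails plus a term that tends to zero almost surely. The sequence $\ell(f^{-j}X)$ is tight, because $\mu$ is invariant, and it is almost surely $m_j^{o(1)}$. Both claims follow along $(m_j)$, and \eqref{azuma} extends them to all $m$.
\end{proof}

The next lemma is the key to existence. It says that, on a small piece of a leaf, running the coalescent for one step of $f$ has almost the same effect as applying $f$. The slow part of the noise is forgotten later on, while the fast part only translates a nearly uniform law.

Fix $\theta>0$ with $3\theta<\theta_0$ and $(L+5)\theta<\chi/4$. Put
\[
\varepsilon=\chi\theta/10,\qquad\rho_j=m_j^{-1/2+\theta},\qquad n_j=m_j^{1-\theta}/2.
\]

\begin{lemma}\label{cell}
Let $m=m_j$ be large and let $z\in\Gamma$ satisfy $\ell(z)\le m^\varepsilon$. Suppose that $a$ is within $\rho_j(1-m^{-\varepsilon})$ of a point of $\xi(z)\cap\BB(z,m^{-1/2+2\theta})$. If $\pi$ is $\nu_z$ conditioned on $\BB(a,\rho_j)$, then
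\[
\Big\|\int\PP_{m_{j+1},f^{-1}y}\,\pi(\dd y)-\int\PP_{m_j,y}\,\pi(\dd y)\Big\|_{n_j}\le m^{-c}.
\]
\end{lemma}

\begin{proof}
Let $y$ have law $\pi$ and write $y=z+v+\psi_z(v)$. Then $|v|\le3m^{-1/2+2\theta}$ and $|\psi_z(v)|\le m^{-1+5\theta}$. The disc $\{v\in E_z^+:|z+v-a|<\rho_j\}$ has radius at least $\rho_jm^{-\varepsilon}$. By Lemma \ref{pesin}(c), the law of $v$ is within $m^{-c}$, in total variation, of the uniform law on this disc.

Apply Lemma \ref{G}(b) at the point $f^{-1}z$, and use Lemma \ref{merge} to absorb the error $\log(m_{j+1}/m_j)-\tau=O(1/m)$. At a cost of $m^{-c}$, this replaces $\PP_{m_{j+1},f^{-1}y}$ by $\mathbb E\,\PP_{m,y+G}$, where $G$ is independent of $y$. By \eqref{cov} we may assume that $|G|\le m^{-1/2+\varepsilon}$.

Next apply Lemma \ref{G}(c) at the point $z$, with $N=m$ and $M=\lceil m^{1-\theta}\rceil$. By Taylor's formula and Lemma \ref{pesin}(a), the cost of replacing $y+G$ by $z+v+\Pi_z^+G$ is at most
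\[
Cm^{(1-\theta+\varepsilon+\chi\theta)/2}\Big(m^{2\varepsilon+\theta(1/2-\chi)-1/2}+m^{-1+(L+5)\theta}\Big)+Cm^{-c}\le Cm^{-\chi\theta/4}+Cm^{-c}.
\]
In the same way we may replace $y$ by $z+v$ in the second integral. Finally, $|\Pi_z^+G|\le m^{-1/2+2\varepsilon}$, which is at most $m^{3\varepsilon-\theta}$ times the radius of the disc. The laws of $v+\Pi^+_zG$ and $v$ are therefore within $m^{-c}$ of each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: sufficiency.} Suppose that $\mu_x=\nu_x$. We couple coalescents started from all the levels $m_j$.

For fixed $j$, draw $y$ from $\mu$ and then $a_j$ uniformly from the ball of radius $\rho_j$ about $y$ in $y+V$. Given $(\xi(y),a_j)$, the law $\pi$ of $y$ is $\nu_y$ conditioned on $\BB(a_j,\rho_j)$. Given the same information, draw pairs $(x_j,\omega^j)$ and $(fx_{j+1},\omega^{j+1})$ with respective laws
\[
\pi(\dd y)\,\PP_{m_j,y}(\dd\omega)\quad\text{and}\quad\pi(\dd y)\,\PP_{m_{j+1},f^{-1}y}(\dd\omega).
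\]
Do so in such a way that the two paths agree at all levels $m\le n_j$ with maximal probability. By invariance of $\mu$, the pair $(x_i,\omega^i)$ has law $\mu(\dd x)\PP_{m_i,x}(\dd\omega)$ for both $i=j$ and $i=j+1$. The couplings for $j=0,1,\dots$ can therefore be glued together on one probability space. On this space
\[
fx_{j+1}\in\xi(x_j),\qquad|fx_{j+1}-x_j|\le2\rho_j.
\]
By the Borel--Cantelli lemma, we also have $|a_j-x_j|\le\rho_j(1-m_j^{-\varepsilon})$ eventually.

Fix a large $j_0$ and put $z_j=f^{j_0-j}x_{j_0}$. Since $f^{j_0}x_{j_0}$ has law $\mu$, the event that $\ell(z_j)\le m_j^\varepsilon$ for all $j\ge j_0$ has probability tending to one as $j_0\to\infty$. We claim that, on this event,
\begin{equation}\label{ind}
x_j\in\xi(z_j)\cap\BB(z_j,m_j^{-1/2+2\theta}),\qquad j\ge j_0.
\end{equation}
Suppose that this holds up to $j$. Then $x_{j+1}\in f^{-1}\xi(z_j)\subset\xi(z_{j+1})$. Also $x_i$ and $fx_{i+1}$ lie in $\Wl(z_i)$ for $j_0\le i\le j$. Telescoping and Lemma \ref{pesin}(c) give
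\[
|x_{j+1}-z_{j+1}|\le\sum_{i=j_0}^j2\rho_im_i^\varepsilon m_{j+1-i}^{-1/2-\chi}\le Cm_{j+1}^{-1/2+\theta+\varepsilon},
\]
which proves \eqref{ind}.

Thus Lemma \ref{cell} applies, almost surely, for all large $j$. The probability that its bound holds at stage $j$ while the paths fail to agree is at most $m_j^{-c}$, which is summable. Consequently there is a path $(r_m)$ such that, for all large $j$, we have $r_m=\omega^j_m$ for every $m\le n_j$. Its law is the limit of $\int\PP_{m_j,x}\mu(\dd x)$, and so is an entrance law. Call it $\PP^\mu$.

Put $X=x_0$. Since $f^{j_0}x_{j_0}\in W(X)$, it follows from \eqref{ind} that $|x_j-f^{-j}X|=O(m_j^{-1/2+2\theta})$. For $n_{j-1}<m\le n_j$, we apply \eqref{azuma} and Borel--Cantelli to $\omega^j$ and obtain
\[
|r_m-\phi_{-\log m}(X)|=O\big(m^{-1/2}m_j^{(L+2)\theta}\big)=O(m^{-1/2+\chi/2}).
\]
By Lemma \ref{improve}, $\PP^\mu$ comes down along $\mu$.

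\medskip
{\it Step 2: classification.} Let $\PP$ be any entrance law that comes down along $\mu$. Let $A$ depend on finitely many coordinates and put $h_m(x)=\PP_{m,x}(A)$. By reverse martingale convergence, $h_m(r_m)\to\PP(A\mid\mathcal G)$ almost surely. We claim that
\begin{equation}\label{ident}
h_m(\phi_{-\log m}(X))\to\PP(A\mid\mathcal G)\quad\text{in probability}.
\end{equation}
Put $b_m=\phi_{\log2}(r_{2m})$ and $H_m(v)=h_m(b_m+v/\sqrt m)-h_{2m}(r_{2m})$ for $v\in V$. The variables $r_{2m}$ are tight in $\Sk_+$, so we may restrict them to a compact subset. Lemma \ref{G}(c) then gives $|H_m(v)-H_m(v')|\le C|v-v'|+o(1)$ on bounded sets.

By Lemma \ref{G}(a), given $r_{2m}$, the variable $\sqrt m(r_m-b_m)$ falls in any fixed ball with probability bounded away from zero as $m\to\infty$. On the other hand, $H_m(\sqrt m(r_m-b_m))\to0$. Hence $H_m(v)\to0$ in probability for each $v$, and therefore uniformly on bounded sets. Lemma \ref{improve} shows that $\sqrt m(\phi_{-\log m}(X)-b_m)$ is tight, and \eqref{ident} follows.

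Apply \eqref{ident} to $\PP^\mu$, for which $X$ has law $\mu$. It shows that the limit $\PP^x$ exists and that $\PP^X=\PP^\mu(\,\cdot\mid\mathcal G)$. The conditional laws of a Markov process given its germ $\sigma$-field are almost surely extremal entrance laws \cite{Dyn}.

Now take a subsequence along which the limit holds almost everywhere. Suppose that $\underline{\phi_{-t}(x)}=e^{-o(t)}$ and $x'\in W(x)$. The points $\phi_{-\log N}(x)$ and $\phi_{-\log N}(x')$ are then at distance $O(N^{-1/2-c})$. By Lemma \ref{G}(c) with $M=\lfloor N/2\rfloor$, the subsequential limit exists at $x'$ if it exists at $x$, and it has the same value. This proves (i).

For $A\in\mathcal G$ we have $\mathbf 1_A=\PP^X(A)$ almost surely, so $\mathcal G\subset X^{-1}\mathcal I$ up to null sets. Conversely, let $S\in\mathcal I$, and consider the set of paths that satisfy \eqref{along} with some $x\in S$ in place of $X$. This set is analytic and is unchanged by altering finitely many coordinates, so it agrees almost surely with a germ event. Lemma \ref{pesin}(d), applied at $f^{-j}X$ with $j$ large, shows that any such $x$ lies in $W(X)$. The set therefore agrees almost surely with $\{X\in S\}$. This proves (iii).

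For a general $\PP$, let $g_0$ be the density of $X$. By \eqref{ident} and (i), we have $\PP=\int\PP^xg\,\dd\mu$ with $g=\mu(g_0\mid\mathcal I)$. Conversely, let $g$ be an $\mathcal I$-measurable probability density. By (iii), $\int\PP^xg\,\dd\mu$ is $\PP^\mu$ weighted by the germ variable $g(X)$. It therefore comes down along $\mu$ and determines $g$. This proves (ii).

For (iv), let $\mathsf v$ be the trace of the conditional covariance of $x$ given $\mathcal I$ under $\mu$. If $u\ge1$, then $\mathsf v>0$ almost everywhere, because sets in $\mathcal I$ are unions of atoms of $\xi$ and the measures $\nu_x$ are non-atomic. By (iii), \eqref{along} and the $f$-invariance of $\mathcal I$,
\[
{\rm tr\,Cov}_{\PP^x}(r_{m_j})-\mathsf v(f^{-j}x)\to0\quad\text{for almost every }x.
\]
By recurrence, $\mathsf v(f^{-j}x)$ does not tend to zero. This proves (iv).

\medskip
{\it Step 3: necessity.} Suppose that $\PP$ comes down along $\mu$ and that \eqref{sing} holds. We show that there are too few $\mu$-typical orbits for the coalescent to follow one.

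Let $h$ be the sum of the exponents above $1/2$, and let $\delta>0$ be small. We can choose a compact set $\Lambda\subset\Gamma$ and constants $H,j_0$ with two properties. First, for $x\in\Lambda$ and $n\ge j_0$, the inequality \eqref{sing} holds and
\[
\ell(x)\le H,\qquad\ell(f^{-n}x)\le m_n^\delta,\qquad m_n^{-h-\delta}\le J_n(x)\le m_n^{-h+\delta}.
\]
Second, the event
\[
E=\big\{\text{for some }x\in\Lambda,\ |r_{m_i}-f^{-i}x|\le m_i^{-1/2+\delta}\text{ for all }i\ge j_0\big\}
\]
has positive probability. Fix a large $j$ and condition on $(r_m,m\ge m_j)$.

We first bound the probability of following one orbit. For $x\in\Lambda$, let $S(x)$ be the event that $|r_{m_i}-f^{-i}x|\le2m_i^{-1/2+\delta}$ for $j_0\le i\le j$. Suppose that this inequality holds at a large index $i$, and let $i'=\lceil(1-\theta_0/2)i\rceil$. Apply Lemma \ref{G}(a) at $f^{-i}x$, with $N=m_i$ and $M=m_{i'}$. By the last bound in \eqref{cov}, the product of the $u$ largest standard deviations of $G$ is at least
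\[
c\,m_i^{-(1+\delta)u/2}J_{i'}(x)/J_i(x).
\]
The inequality therefore holds at $i'$ with conditional probability at most $C(m_i/m_{i'})^{u/2-h}m_i^{C\delta}$. We iterate from $j$ down to a bounded index. Since the indices decrease geometrically,
\begin{equation}\label{one}
\PP(S(x)\mid r_m,m\ge m_j)\le C_\delta\,m_j^{u/2-h+C\delta},
\end{equation}
where the constant $C$ in the exponent does not depend on $\delta$.

Next we count orbits. Let $Z$ be the set of $x\in\Lambda$ that satisfy the inequalities defining $E$ for $i\ge j$. If $Z$ is not empty, choose $z\in f^{-j}Z$. By Lemma \ref{pesin}(d),
\[
f^{-j}Z\subset\Wl(z),\qquad |f^{-j}x-z|\le2m_j^{-1/2+\delta}\quad(x\in Z).
\]
Choose a maximal family $Z'\subset Z$ for which the sets $U(x)=\xi(x)\cap\BB(x,1/(2H))$ are disjoint. If $U(x)$ meets $U(x')$, then $|f^{-i}x-f^{-i}x'|\le m_i^{-1/2}$ for all $i$, by Lemma \ref{pesin}(c). Thus $E\subset\bigcup_{x\in Z'}S(x)$.

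Let $n=\lfloor\chi j\rfloor$. For $x\in Z'$, the set $f^{-j}U(x)$ lies in the atom $\mathcal A=f^{-(j-n)}\xi(f^{-n}x)$ of $\xi_{j-n}$. This atom is contained in $\xi(z)$ and has diameter at most $m_n^\delta m_{j-n}^{-1/2-\chi}<m_j^{-1/2}$. Moreover,
\[
\nu_z\big(f^{-j}\xi(x)\mid\mathcal A\big)=\nu_{f^{-n}x}\big(f^{-n}\xi(x)\big).
\]
Sum \eqref{sing} over the distinct sets $f^{-j}\xi(x)$ inside each $\mathcal A$, and then sum over $\mathcal A$. This gives
\[
\sum_{x\in Z'}\nu_z\big(f^{-j}U(x)\big)\le e^{-\kappa n}\nu_z\big(\BB(z,3m_j^{-1/2+\delta})\big).
\]
By Lemma \ref{pesin}(c), the density of $\nu_z$ varies by a bounded factor on $\Wl(z)$, and each $f^{-j}U(x)$ has volume at least $c_\delta m_j^{-h-\delta}$. Hence $|Z'|\le C_\delta e^{-\kappa\chi j}m_j^{h-u/2+C\delta}$. Together with \eqref{one}, this yields $\PP(E)\le C_\delta e^{-\kappa\chi j}m_j^{C\delta}$. If $\delta$ was chosen small enough, this tends to zero as $j\to\infty$, a contradiction.
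\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{main}(ii) shows that (a) and (b) are equivalent. For a cylinder event $A$, put $F(x)=\PP^x(A)$. By (i) and invariance, $\PP_{N,x}(A)-F(\phi_{\log N}(x))\to0$ in $L^1(\mu)$. So (b) implies (c), with limit $\PP^\mu$.

If (c) holds, comparing $N$ with $nN$ gives $F\circ\phi_{\log n}=F$ for every integer $n\ge1$. These times generate a dense subgroup of $\mathbb R$, so $F$ is constant by ergodicity, and (a) follows.

If no exponent lies in $(0,1/2]$, the fast leaves are the full unstable manifolds. By \cite[Part I, Theorems A and B]{LY}, absolute continuity along them is equivalent to the entropy formula, and their measurable unions form the Pinsker $\sigma$-field.
\end{proof}

\section{Proof of Theorem \ref{example}}\label{proof2}

We build a competitive system that multiplies an angle by a large integer $K$ in time $1.8\log K$. The basic component is a pair $\dot x=\dot y=-xy$, which conserves $y-x$. We store an angle $\vartheta$ in a family of such pairs, indexed by $\omega$, with differences proportional to $\cos(\omega-\vartheta)$. The nearly tied pairs survive longest, and the $K$th Fourier coefficient of the survival profile has argument $K\vartheta$. This coefficient is passed to a fresh family, while the used family is slowly reset.

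Symbols introduced in this section are local to it. We choose a large multiple $K$ of $4$, then a large integer $M$, and then a large integer $Q$. The constants in estimates by powers of $K$ do not depend on these choices. A quantity is {\it negligible} if it is $O(K^{-n})$ for every $n$. Put
\[
\eta=0.01,\quad\alpha=K^{-0.7},\quad A=K^{-0.69},\quad t_*=K^{1.71},\quad T=1.8\log K,\quad P=QT,\quad\kappa=P^{-1/2}.
\]
Define $\beta$ by requiring, for all $\rho>0$, that
\begin{equation}\label{beta}
\frac{\beta}{2\pi}\int_0^\infty\!\!\int_0^{2\pi}\Big(\frac{\rho\cos\omega}{\sinh(t\rho\cos\omega)}\Big)^\eta e^{\ii K\omega}\,\dd\omega\,\dd t=\alpha(\rho/\alpha)^{\eta-1}.
\end{equation}
Integration in $t$ gives a constant multiple of $|\rho\cos\omega|^{\eta-1}$. The $K$th Fourier coefficient of $|\cos\omega|^{\eta-1}$ is positive and of order $K^{-\eta}$. So $\beta$ is well defined and $\beta\asymp A\alpha^{1-\eta}=K^{-1.383}$.

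We need a periodic function that switches each family on and off. It is supplied by the May--Leonard system \cite{ML}
\begin{equation}\label{clock}
\dot c_i=c_i(1-c_i-2c_{i+1}),\qquad i\in\mathbb Z/3\mathbb Z.
\end{equation}

\begin{lemma}\label{gate}
For large $P$, there is a positive solution of \eqref{clock} with $\sum c_i=1$ and minimal period $P$, together with a positive multiple $\varpi$ of $\sqrt{c_1c_2}$ and a positive $P$-periodic function $q$, such that $\dot q/q=1-\kappa-\varpi$ and
\[
\lim_{P\to\infty}\int_{-P/2}^{P/2}\Big|q(\sigma)-\exp\big(\sigma-\sqrt{2e^\sigma/t_*}\big)\Big|\,\dd\sigma=0.
\]
\end{lemma}

\begin{proof}
On the invariant plane $\sum c_i=1$, the product $c_1c_2c_3$ is conserved and its level curves are closed orbits. The period is continuous and tends to infinity at the boundary, so every large $P$ occurs. Such an orbit spends a time close to $P/3$ near each vertex, and passes between vertices along asymptotically logistic fronts. In particular, the integral of $\sqrt{c_1c_2}$ over a period is of order one.

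Choose $\varpi$ to have mean $1-\kappa$, so that $q$ is periodic. Since $\dot\varpi/\varpi=(c_1-c_2)/2$, the function $\varpi$ has one peak per period, of height of order $P$. It exceeds $1/2$ only on an interval of length $O(\log P)$. Take as the origin the time at which it increases through $1$, and set $q(0)=1$. Then $c_1\to1$ on bounded intervals. Hence $\varpi(s)\to e^{s/2}$ and $q(s)\to\exp(s-2e^{s/2}+2)$ locally uniformly.

It remains to control the tails. We have $\varpi\le1/2$ on $[-2P/3,-2]$, and $\varpi\ge2$ from time $2$ until one unit after the peak. On these intervals $q(s)\le Ce^{-|s|/3}$. During the last unit, $q$ falls by a factor $e^{-cP}$. From then until time $2P/3$ it decreases and then increases, so it is bounded by its exponentially small end values. The convergence therefore holds in $L^1$. A translation and a constant factor, both depending only on $t_*$, give the stated limit.
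\end{proof}

For large $Q$, the integral of $q$ over $[1.72\log K,P/2]$ is thus negligible, and
\begin{equation}\label{q}
\int_{-T}^0q=1+O(A),\qquad\frac{t_*}2\le\int_0^Tq\le t_*,\qquad\int_{-P/2}^\sigma q\le2e^\sigma\quad(-2T\le\sigma\le0).
\end{equation}

Our system consists of $Q$ {\it units}, indexed by $l\in\mathbb Z/Q\mathbb Z$. At time $s$, unit $l$ uses the value $q=q(s-lT)$. It has positive variables $x_\omega,y_\omega$, where $\omega$ runs over $M$ equally spaced angles. We write $\langle\cdot\rangle$ for the average over $\omega$ and put $g_\omega=\sqrt{x_\omega y_\omega}$. The equations are
\begin{equation}\label{unit}
\begin{split}
\dot x_\omega&=x_\omega\big(\kappa(1-x_\omega)-qy_\omega-a-b_\omega\big),\\
\dot y_\omega&=y_\omega\big(\kappa(1-y_\omega)-qx_\omega-a+b_\omega\big),\qquad b_\omega={\rm Re}(be^{-\ii\omega}).
\end{split}
\end{equation}
Here the {\it input} $(a,b)$ of unit $l+1$ is the {\it output} $\big(\beta q\langle g_\omega^\eta\rangle,\ \beta q\langle g_\omega^\eta e^{\ii K\omega}\rangle\big)$ of unit $l$. Since $a\pm b_\omega\ge0$, the bounds $x_\omega,y_\omega\le2$ are preserved and become strict. Let $\Phi$ be the map that runs the system over $[0,T]$ and then relabels unit $l$ as $l-1$. Its $Q$th iterate is the period map.

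Put $\delta_\omega=(y_\omega-x_\omega)/2$ and $\zeta_\omega=(x_\omega+y_\omega)/2$. Apart from the terms containing $\kappa$, equation \eqref{unit} reads
\begin{equation}\label{dz}
\dot\delta_\omega=-a\delta_\omega+b_\omega\zeta_\omega,\qquad
\dot\zeta_\omega=q(\delta_\omega^2-\zeta_\omega^2)-a\zeta_\omega+b_\omega\delta_\omega,\qquad
\dot g_\omega/g_\omega=-q\zeta_\omega-a.
\end{equation}
Let $v=(\log x_\omega,\log y_\omega)_\omega$, with the maximum norm. In unit $0$, write
\[
\rho e^{\ii\vartheta}=2\langle\delta_\omega e^{\ii\omega}\rangle,\qquad\delta_\omega=\rho\cos(\omega-\vartheta)+\delta^\perp_\omega.
\]
Define a compact set $\mathcal K$ by the conditions
\[
\begin{array}{ll}
\text{unit }0:&\alpha/2\le\rho\le2\alpha,\quad|\delta_\omega^\perp|\le K^{-1.8},\quad|\zeta_\omega-\frac12|\le K^{-0.1};\\[2pt]
\text{unit }1:&|\delta_\omega|\le K^{-2},\quad|\zeta_\omega-1|\le K^{-1.3};\\[2pt]
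\text{unit }2:&|v|\le K^{-3};\\[2pt]
\text{unit }-j:&x_\omega,y_\omega\le2,\quad|v|\le h(jT),\qquad1\le j\le Q-3.
\end{array}
\]
Here $h(T)=3t_*$ and $\dot h(\sigma)=-\kappa(1-e^{-h(\sigma)})+3q(\sigma)+5\beta q(\sigma+T)$. We call the units in the last line {\it dormant}.

Let $\partial$ denote differentiation along a tangent vector at a point of $\mathcal K$, and let $w$ collect all coordinates except $\vartheta$. We define $\|\partial w\|$ as the maximum of the following quantities:
\begin{itemize}
\item $|\partial\rho|/\alpha$;
\item the derivatives of the other listed coordinates of units $0,1,2$, each divided by the power of $K$ that bounds it in the definition of $\mathcal K$;
\item $|\partial v|/\varrho_j$ for the dormant unit $-j$, where $\varrho_j=\max(2^{-j}K^4,K^{-3})$.
\end{itemize}
Finally, put $\|\partial\|=\max(K^{1.01}|\partial\vartheta|,\|\partial w\|)$.

\begin{lemma}\label{step}
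The map $\Phi:(\vartheta,w)\mapsto(\vartheta',w')$ sends $\mathcal K$ into its interior, and
\[
|\partial\vartheta'-K\partial\vartheta|\le CK^{-0.06}\|\partial\|,\qquad\|\partial w'\|\le CK^{0.01}\|\partial\|.
\]
\end{lemma}

\begin{proof}
Write $F=O_1(\epsilon)$ if $|F|\le C\epsilon$ and $|\partial F|\le C\epsilon\|\partial\|$. For inputs and outputs, the notation refers to the time integrals of $|F|$ and $|\partial F|$.

\medskip
{\it Dormant units.} By \eqref{unit}, $h$ is a strict supersolution for $|v|$ in a dormant unit. Over $[P/4,P/2]$ its forcing term has vanishing integral, while $\kappa P\to\infty$. Hence $h(P/2)\to0$ as $Q\to\infty$, and \eqref{q} gives $h(P-2T)\le CK^{-3.18}$. Each dormant unit therefore ends strictly inside its next constraint.

Let $N_j$ be the supremum of $|\partial v|$ in unit $-j$ during the step. In logarithmic coordinates the $\kappa$ terms are contracting. By \eqref{q} and Gr\"onwall's lemma,
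\begin{equation}\label{N}
N_j\le2\varrho_j\|\partial\|+CK^{-3.18}N_{j+1},\qquad1\le j\le Q-3.
\end{equation}
Gr\"onwall's lemma for the whole system also bounds all derivatives by a multiple of $\|\partial\|$ that does not depend on $Q$. For large $Q$, this has two consequences. First, iterating \eqref{N} gives $N_1\le3K^4\|\partial\|$, so the input of unit $0$ is $O_1(\epsilon)$ with $\epsilon$ negligible. Second, the $\kappa$ terms have a negligible effect on units $0,1,2$ and their derivatives. For these units we may use \eqref{dz}.

\medskip
{\it Unit $0$.} Without input, $\delta_\omega$ is constant. The linearised equation for $\zeta_\omega$ has the negative diagonal coefficient $-2q\zeta_\omega$, and $\log g_\omega$ is obtained by integration. Solving in this order, we find that $|\partial\delta_\omega|$, $|\partial\zeta_\omega|$ and $|\partial v|$ are at most $C\|\partial\|$ times $1$, $t_*$ and $t_*^2$, respectively. In the same way, the input changes $\delta_\omega,\zeta_\omega,\log g_\omega$ by $O_1(t_*^4\epsilon)$, so it may be ignored. At time $T$ we have $|v|<3t_*$ and $|\partial v|\le\varrho_1\|\partial\|$, as required.

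Put $t=1+\int_0^sq$. In terms of the initial values, the solution is $g_\omega^\eta=\Psi(t,\delta_\omega,\zeta_\omega)$, where
\[
\Psi(t,\delta,\zeta)=\Big(\frac{\delta}{\sinh(\delta(t-1+t_1))}\Big)^\eta,\qquad t_1=\frac{{\rm artanh}(\delta/\zeta)}{\delta}.
\]
The function $t_1$ is smooth and close to $2$. Differentiation gives
\[
|\partial_\delta^i\partial_\zeta^j\Psi|\le Ct^{i-\eta}e^{-\eta|\delta|t/2},\qquad i+j\le2.
\]
For $t\le2t_*$, the definitions of $\mathcal K$ and $\|\partial\|$ give
\[
t|\delta_\omega^\perp|\le2K^{-0.09},\qquad t|\partial\delta_\omega|\le C\big(1+\alpha t|\cos(\omega-\vartheta)|\big)\|\partial\|.
\]
Therefore, with $E_\omega=t^{-\eta}e^{-c\alpha t|\cos(\omega-\vartheta)|}$,
\[
g_\omega^\eta=O_1(E_\omega),\qquad g_\omega^\eta=\Psi\big(t,\rho\cos(\omega-\vartheta),\tfrac12\big)+O_1(K^{-0.09}E_\omega).
\]
For large $M$ we have $\langle E_\omega\rangle\le Ct^{-\eta}\min(1,1/(\alpha t))$, and so $\beta\int\langle E_\omega\rangle\dd t\le CA$. In the main term, large $M$ also lets us replace the average by an integral, with an error that is negligible in $C^1$ as a function of $(\rho,\vartheta)$. The output of unit $0$ is thus $O_1(A)$, and
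\begin{equation}\label{out}
\int_0^Tb\,\dd s=R(\rho)e^{\ii K\vartheta}+O_1(AK^{-0.09}),
\end{equation}
where $R(\rho)=\frac\beta{2\pi}\iint\Psi(t,\rho\cos\omega,\frac12)e^{\ii K\omega}\dd\omega\,\dd t$ is real and $O_1(A)$. Compared with \eqref{beta}, this integral omits a bounded initial time interval and a tail beginning at a time of order $t_*$. Hence, as $K\to\infty$,
\begin{equation}\label{R}
R(\rho)=\alpha(\rho/\alpha)^{\eta-1}+O(\beta+\beta t_*^{-\eta}/\alpha)=\alpha\big((\rho/\alpha)^{\eta-1}+o(1)\big).
\end{equation}

\medskip
{\it Unit $1$.} Here $\int q=1+O(A)$. Let $\bar\zeta$ solve $\dot{\bar\zeta}=-q\bar\zeta^2-a\bar\zeta$ with $\bar\zeta(0)=1$. Since $A^2\le K^{-1.3}$, Gr\"onwall's lemma for \eqref{dz} and its linearisation gives, throughout the step,
\[
\delta_\omega=O_1(A),\qquad\zeta_\omega=\bar\zeta+O_1(K^{-1.3}),\qquad\bar\zeta(s)=\Big(1+\int_0^sq\Big)^{-1}+O_1(A).
\]
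The first equation in \eqref{dz} then yields
\[
\delta_\omega(T)={\rm Re}\Big(e^{-\ii\omega}\int_0^Tb\,\bar\zeta\,e^{-\int_s^Ta}\,\dd s\Big)+O_1(K^{-1.99}).
\]
The input is negligible after time $1.72\log K$. Before that time, \eqref{q} shows that the factor multiplying $b$ in the integral is $1+O_1(K^{-0.08})$. By \eqref{out}, this unit ends with
\begin{equation}\label{new}
\rho'e^{\ii(\vartheta'-K\vartheta)}=R(\rho)+O_1(\alpha K^{-0.07}),\qquad\delta_\omega^\perp=O_1(K^{-1.99}),\qquad\zeta_\omega=\tfrac12+O_1(A).
\end{equation}
By \eqref{R}, $\rho'$ lies strictly between $\alpha/2$ and $2\alpha$. Differentiating the modulus and argument in \eqref{new} gives $|\partial\rho'|/\alpha\le CK^{0.01}\|\partial\|$ and the stated bound for $\partial\vartheta'$.

\medskip
{\it Unit $2$.} In unit $1$ we have $g_\omega^\eta=\bar\zeta^\eta+O_1(K^{-1.3})$. As $\langle e^{\ii K\omega}\rangle=0$, the input of unit $2$ satisfies $a=O_1(\beta)$ and $b=O_1(\beta K^{-1.3})$. In unit $2$ we also have $\int q\le2K^{-1.8}$. Thus $\delta_\omega=O_1(K^{-2.6})$ and $\zeta_\omega=1+O_1(K^{-1.38})$ throughout the step, which is strictly inside the next constraint. In particular, $N_{Q-2}\le C\|\partial\|$. Now \eqref{N} gives $N_j\le C\varrho_j\|\partial\|$ for all $j\le Q-3$. Since $\varrho_j\le2\varrho_{j+1}$ and $\varrho_{Q-3}=K^{-3}$, this completes the bound on $\|\partial w'\|$.
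\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By Lemma \ref{step}, the cone $\{\|\partial w\|\le K^{1.01}|\partial\vartheta|\}$ is mapped strictly into itself, and its vectors are expanded by at least $K/2$. A vector whose image lies outside the cone is expanded by at most $K^{0.02}$. The attractor $\bigcap_n\Phi^n\mathcal K$ is therefore partially hyperbolic. It has a one-dimensional strong unstable bundle and a complementary bundle, which obey these two bounds.

Every partially hyperbolic attractor of a $C^2$ diffeomorphism carries an ergodic measure with absolutely continuous conditional measures on its strong unstable leaves; see \cite{PS} and \cite[\S11.2]{BDV}. Let $\mu_0$ be such a measure for $\Phi^Q$.

We now turn \eqref{unit} into a Lotka--Volterra system by adding monomials as variables, a device found in \cite{Bre}. For each unit, with its own translate of the solution of \eqref{clock}, take the variables
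\[
c_1,\quad c_2,\quad c_3,\quad\varpi,\qquad qx_\omega,\quad qy_\omega,\quad\kappa x_\omega,\quad\kappa y_\omega,\quad qg_\omega^\eta.
\]
Together they form a vector $Y$ with $k=Q(4+5M)$ entries. Their logarithmic derivatives are given by \eqref{clock}, by
\begin{align*}
(\log\varpi)^{\textstyle\cdot}&=1-\tfrac12(c_1+3c_2+2c_3),\\
(\log qx_\omega)^{\textstyle\cdot}&=1-\varpi-\kappa x_\omega-qy_\omega-(a+b_\omega),\\
(\log\kappa x_\omega)^{\textstyle\cdot}&=1-(1-\kappa)(c_1+c_2+c_3)-\kappa x_\omega-qy_\omega-(a+b_\omega),\\
(\log qg_\omega^\eta)^{\textstyle\cdot}&=1-\varpi-(1-\eta)\kappa(c_1+c_2+c_3)-\tfrac\eta2(\kappa+q)(x_\omega+y_\omega)-\eta a,
\end{align*}
and by the symmetric formulae for $y_\omega$. The terms $a$ and $a\pm b_\omega$ are non-negative linear combinations of the variables $qg^\eta$ of the preceding unit. Thus $\dot Y_i=Y_i(1-[\bm B^0Y]_i)$ for a matrix $\bm B^0$ with non-negative entries.

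The added dimensions create no positive exponents. Indeed, consider this system on the whole positive orthant. Each copy of \eqref{clock} is autonomous, with Floquet exponents $0,0,-1$, and $\varpi/\sqrt{c_1c_2}$ is conserved. The combinations of coordinates
\[
\log\frac{qx_\omega}{\kappa x_\omega},\qquad\log\frac{qy_\omega}{\kappa y_\omega},\qquad\log\frac{qg_\omega^\eta}{(\kappa x_\omega\cdot\kappa y_\omega)^{\eta/2}}
\]
have time derivatives that depend only on $(c_1,c_2,c_3,\varpi)$. The linearised flow is therefore block triangular, and its only remaining diagonal block is the linearisation of \eqref{unit}.

Let $\bm B=\bm B^0+\epsilon\bm 1\bm 1^T$ with $\epsilon>0$. This defines strictly positive rates $C_{i,j}$. Direct differentiation shows that $Y/\|Y\|_1$ solves \eqref{flow} in the time $t$ given by
\[
\frac{\dd t}{\dd s}=1-\frac{\dd}{\dd s}\log\|Y\|_1+\epsilon\|Y\|_1.
\]
This normalisation embeds the phase space of \eqref{unit}, including $s$ modulo $P$, in $\Sk_+$, because $\sum c_i=1$ recovers the scale. On the image, $\phi$ is a suspension of $\Phi^Q$ with a smooth return time of $\mu_0$-mean $P(1+O(\epsilon))$. Let $\mu$ be the suspension of $\mu_0$, which is ergodic.

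The return map of $\phi$ is a factor, by a submersion, of a return map of the Lotka--Volterra flow, so it has no new exponents. For small $\epsilon$, the measure $\mu$ thus has one exponent of at least
\[
\frac{\log(K/2)}{(1+O(\epsilon))\,1.8\log K}>\frac12,
\]
and all its other exponents are below $0.02$.

Finally, let $\gamma$ be a local strong unstable curve of $\Phi^Q$. Summing differences of return times along backward orbits gives a Lipschitz function $\varphi$ on $\gamma$ such that, for each $t$, the curve $\{\phi_{t+\varphi(y)}(y):y\in\gamma\}$ lies in one fast leaf. By Fubini's theorem, $\mu$ is a mixture of absolutely continuous measures on such curves. Hence it is smooth along $W$. The last assertion of the theorem follows from Theorem \ref{main}(i) and (iv).
\end{proof}

\section{Concluding remarks}\label{remarks}

The proof of Theorem \ref{main} uses the model only through \eqref{p}, the smoothness of $p$, and the fact that $p_i(x)/x_i$ is bounded above and below. It therefore applies to any urn from which balls are removed one at a time according to such a rule. This includes contests among more than two blocks in which one block is lost.

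Theorem \ref{main} classifies the entrance laws that come down along a given measure. It does not say that every entrance law is of this kind, and it leaves open the case in which $1/2$ is an exponent. Nor does it give a formula for the law of the type of the last block. The number of types in Theorem \ref{example} is enormous, and we do not know the smallest possible value.

In Corollary \ref{cor} the initial proportions are drawn from $\mu$. When $\mu$ is a physical measure, we expect the same limit from most of its basin.

\begin{conjecture}
Let $\mu$ be a mixing SRB measure on $\Sk_+$ with a single zero exponent and no exponent in $(0,1/2]$. Then $\PP_{N,x}\to\PP^\mu$ in Lebesgue measure on the union of the stable manifolds of $\mu$-typical points.
\end{conjecture}

\end{document}
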